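\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\l{\lambda}
\def\t{\theta}
\def\z{\zeta}
\def\up{\upsilon}
\def\bup{{\bar\upsilon}}
\def\1{{\mathbbm 1}}
\def\<{\langle}
\def\>{\rangle}
\def\fct{\widetilde{\phi}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nobreak\smallskip\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

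\title{A short proof of weak wedge-commutativity\\ for diagonal S-matrices with bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadamuro and Tanimoto associated left and right fields with a class of diagonal S-matrices with bound states, among them those of the $Z(N)$-Ising and $A_{N-1}$-affine Toda models, and proved that these fields commute weakly on a dense domain. We give a short proof of their theorem. Normal ordering leaves a single integral, a shift of its contour makes all the mixed terms real, and the residue theorem disposes of the rest.

In an appendix we extend the argument to the whole intersection of the domains of the two fields, for any number of species.
\end{abstract}

\section{Introduction}

The operator-algebraic construction of an integrable model in $1+1$ dimensions begins with observables localized in wedges \cite{Schroer97}. For S-matrices analytic in the physical strip, suitable fields $\phi,\phi'$ were given by Lechner \cite{Lechner03} for one species of particles and by Lechner and Sch\"utzenhofer \cite{LS14} for several. Their commutator is an integral along the boundary of that strip, so it no longer vanishes when the S-matrix has poles there.

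Cadamuro and Tanimoto compensated for the poles by adding a bound state operator $\chi$ to $\phi$, first for scalar S-matrices \cite{CT15} and then for diagonal ones \cite{CT17}. The main result of the latter paper, Theorem 4.2, says that $\fct(f)=\phi(f)+\chi(f)$ commutes weakly with its reflected counterpart $\fct'(g)$. The proof computes the commutators between the creation, annihilation and bound state parts separately, with the bound state operators written as sums over the positions of the particles. It then shifts the contours case by case and matches the results. The later works \cite{Tanimoto16,CT18} adapt this computation, and we know of no other proof.

Here we prove the theorem without splitting up the fields. By polarization it suffices to show that $\<\fct'(g)\Psi,\fct(f)\Psi\>$ is real, and this takes three steps.
\begin{enumerate}
\item Each field is the second quantization of one symmetric $2\times2$ operator matrix. The normal-ordered product is therefore real, and only one contraction remains.
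\item We count the absence of a particle as a further species, so that creation becomes a fusion. One shift of the contour then turns all the mixed terms in the contraction into pairs of complex conjugates.
\item What is left is a boundary integral minus the sum of its residues.
\end{enumerate}
No formula for $\chi(f)$ as a sum over positions is needed, and the complex analysis is in one variable. We take the definitions from \cite{CT17}, but none of the results.

The cancellation of residues against bound states is the idea of \cite{CT15,CT17}, and it has a precursor in the form factor programme \cite{Quella99,BFK06}. Our Lemma \ref{lm:exchange} repackages the commutation relations between left and right Zamolodchikov-Faddeev operators \cite{Lechner03,LS14}. Collecting creation, annihilation and number-preserving terms in one matrix is familiar from quantum stochastic calculus \cite{HP84}.

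Sec.~\ref{data} fixes the scattering data and the Fock space. Sec.~\ref{chi} defines the fields and puts them in matrix form, and Sec.~\ref{wedge} contains the theorem and its proof. The two appendices are not used in that proof. Appendix \ref{larger} enlarges the domain, and Appendix \ref{necessity} shows that a boundedness condition left implicit in \cite{CT17} cannot be omitted.

\section{Scattering data and Fock space}\label{data}

\subsection{Diagonal S-matrix}

We recall the assumptions of \cite[Section 2.1]{CT17} that we need, writing $S_{\a\b}$ for $S^{\a\b}_{\b\a}$.

\begin{itemize}
\item \textbf{Particles.} The species form a finite set $\I$ with an involution $\a\mapsto\bar\a$, and have masses $m_\a=m_{\bar\a}>0$.

\item \textbf{Fusions.} A pair $\a,\b$ fuses into at most one species $\g$, which differs from both. We write $(\a\b)\to\g$. This entails $(\b\a)\to\g$, $(\g\bar\a)\to\b$ and $(\bar\a\bar\b)\to\bar\g$. The fusion angles lie in $(0,\pi)$ and satisfy $m_\a e^{i\t_{(\a\b)}}+m_\b e^{-i\t_{(\b\a)}}=m_\g$. Thus $\t_{(\a\b)}$ is the angle between the sides $m_\a$ and $m_\g$ of the triangle formed by the three masses.

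\item \textbf{S-matrix.} The functions $S_{\a\b}=S_{\b\a}$ are meromorphic on $\CC$, and:
\begin{enumerate}
\item[(S1)] $\overline{S_{\a\b}(\bar\z)}=S_{\a\b}(-\z)=S_{\a\b}(\z)^{-1}$.
\item[(S2)] $S_{\a\b}(i\pi-\z)=S_{\bar\a\b}(\z)$.
\item[(S3)] If $(\a\b)\to\g$, then $S_{\g\mu}(\z)=S_{\a\mu}(\z+i\t_{(\a\b)})S_{\b\mu}(\z-i\t_{(\b\a)})$.
\item[(S4)] $S_{\a\a}(0)=-1$.
\item[(S5)] Every $S_{\a\b}$ is bounded on a strip around $\RR$.
\end{enumerate}

\item \textbf{Elementary particles.} There is a species $\up\neq\bup$ with the following properties. The letter $\nu$ always stands for $\up$ or $\bup$.
\begin{enumerate}
\item[(E1)] Every other species is reached from $\up$ by fusing repeatedly with $\up$.
\item[(E2)] All the angles $\t_{(\b\nu)}$ equal one number $\t_0$, and $\t_{(\up\b)}+\t_{(\bup\b)}=\pi$ for $\b\neq\up,\bup$.
\item[(E3)] A fusion $(\nu\b)\to\g$ gives a simple pole of $S_{\nu\b}$ at $i(\t_{(\nu\b)}+\t_0)$, with residue $R_{\nu\b}\in i\RR_+$, and hence by (S2) a pole of $S_{\bar\nu\b}$. The functions $S_{\nu\b}$ have no further poles in the physical strip $\RR+i(0,\pi)$.
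\item[(E4)] In the physical strip, $S_{\nu\b}$ is bounded outside any neighborhood of its poles.
\end{enumerate}
\end{itemize}

Condition (E4) is an axiom in \cite{CT15}. It is not listed in \cite{CT17}, but it holds in the examples there and is used when the contour in $[\phi(f),\phi'(g)]$ is moved across the strip. It costs no generality, because the conclusion of the theorem implies it (Proposition \ref{pr:necessity}).

\begin{lemma}\label{lm:chain}
One can label $\I=\{1,\dots,N-1\}$ with $N\ge3$, $\up=1$ and $\bup=N-1$, so that $\t_0=\pi/N$ and the fusions with an elementary particle are
\begin{equation}\label{eq:fusions}
(\up,\g-1)\to\g,\quad \t_{(\up,\g-1)}=(\g-1)\t_0;\qquad
(\bup,\g+1)\to\g,\quad \t_{(\bup,\g+1)}=\pi-(\g+1)\t_0,
\end{equation}
whenever the labels lie in $\I$. Moreover, $R_{\up\b}=R_{\bup,\b+1}$.
\end{lemma}

\begin{proof}
Number the species along the chain $1=\up$, $(\up\b)\to\b+1$. By (E1) the chain exhausts $\I$. It stops at $\bup$, because $(\up\bup)\to\g$ would entail the forbidden fusion $(\g\bup)\to\bup$. In particular it has no repetitions. The fusions with $\bup$ are the reversed ones, $(\bup,\b+1)\to\b$.

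The angles of the mass triangle give $\t_{(\up\b)}+\t_0+\t_{(\bup,\b+1)}=\pi$. Starting from $\t_{(\up\up)}=\t_0$, this and (E2) yield the angles in \eqref{eq:fusions} by induction. Then $\t_{(\bup\bup)}=\t_0$ gives $N\t_0=\pi$.

Finally, for $(\nu\b)\to\g$ take $\mu=\b$ in (S3) and compare residues at $\z=i\t_0$. By (S4) we get $R_{\nu\b}=-\res_{i\t_0}S_{\g\b}$, and the right side is symmetric in $\b$ and $\g$.
\end{proof}

We put $c_{\nu\b}=\sqrt{2\pi|R_{\nu\b}|}$ and $c_\b:=c_{\up\b}=c_{\bup,\b+1}$. By (E3) and (S2), the poles of $S_{\up\b}$ in the physical strip and their residues are
\begin{equation}\label{eq:poles}
2\pi i\res_{i(\b+1)\t_0}S_{\up\b}=-c_\b^2\quad(\b\le N-2),\qquad
2\pi i\res_{i(\b-1)\t_0}S_{\up\b}=c_{\b-1}^2\quad(\b\ge2).
\end{equation}

\subsection{The S-symmetric Fock space}

Let $X=\I\times\RR$ and $\H_1=L^2(X)$, and write $x_j=(\g_j,\t_j)$ for points of $X$. The transpositions $\tau_k=(k,k+1)$ act on $\H_1^{\otimes n}$ by
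\[
(D_n(\tau_k)u)(\dots,x_k,x_{k+1},\dots)=S_{\g_k\g_{k+1}}(\t_{k+1}-\t_k)\,u(\dots,x_{k+1},x_k,\dots).
\]
By (S1) this defines a unitary representation of $\mathfrak S_n$. Its invariant vectors are called $S$-symmetric. They form a space $\H_n$ with projection $P_n$. We set $\H=\bigoplus_n\H_n$ and denote the algebraic direct sum by $\D$. Note that $|\Psi_n|$ is a symmetric function for $\Psi_n\in\H_n$.

Put $\rho_k=\tau_{k-1}\cdots\tau_1$. For $n=m+1$ and $\by=(x_1,\dots,x_m)$ we have
\begin{equation}\label{eq:T}
(D_n(\rho_n)u)(\by,(\b,\t))=T_\b(\t)\,u((\b,\t),\by),\qquad
T_\b(\z):=\prod_{j=1}^m S_{\b\g_j}(\z-\t_j).
\end{equation}

We write $h^*(\z)=\overline{h(\bar\z)}$, so that $T_\b^*=T_\b^{-1}$. The Hardy space $H^p(s,t)$ consists of the analytic functions on $\RR+i(s,t)$ with bounded $L^p$-norms on horizontal lines. We use two standard facts. A function in $H^1(s,t)$ has the same integral along both edges (Cauchy's theorem). The shift $(\Delta\xi)(\t)=\xi(\t-i\t_0)$ on $H^2(-\t_0,0)$ is multiplication by an exponential in Fourier space, so it is positive and self-adjoint, and $\Delta^{-1}$ has the domain $H^2(0,\t_0)$. We let $\Delta$ act on $\H_1$ componentwise.

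\subsubsection*{Test functions}

Throughout, $f=(f_\a)$ and $g=(g_\a)$ are Schwartz functions on $\RR^2$ supported in the left wedge $W_{\rm L}$ and the right wedge $W_{\rm R}$, respectively. Only their components $\up,\bup$ are nonzero, and they are real in the sense that $f_\bup=\overline{f_\up}$ and $g_\bup=\overline{g_\up}$. With $p_\a(\z)=m_\a(\cosh\z,\sinh\z)$, set
\[
f^+_\a(\z)=\frac1{2\pi}\int d^2a\,f_\a(a)e^{ip_\a(\z)\cdot a},\qquad F_\nu=f^+_\nu,\qquad G_\nu=(g^+_\nu)^*.
\]
By the support conditions, $F_\nu$ and $G_\nu$ are analytic in the physical strip, and continuous and $O(e^{-|\re\z|})$ on its closure. Reality, and (S1) and (S2) in the case of $T$, give the reflection rule
\begin{equation}\label{eq:reflection}
k_\bup(\t+i\pi-i\l)=\overline{k_\up(\t+i\l)}\qquad(k=F,G,T;\ \ 0\le\l\le\pi).
\end{equation}

\section{The bound state operator}\label{chi}

\subsection{Construction}

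Let $z^\dagger(\xi)\Psi_{n-1}=\sqrt n\,P_n(\xi\otimes\Psi_{n-1})$ and $z'^\dagger(\xi)\Psi_{n-1}=\sqrt n\,P_n(\Psi_{n-1}\otimes\xi)$, and let $z(\xi),z'(\xi)$ be their adjoints on $\D$. The one-particle bound state operators are
\begin{align*}
(\chi_1(f)\xi)^\g(\t)&=\sum_{(\nu\b)\to\g}c_{\nu\b}\,f^+_\nu(\t+i\t_{(\nu\b)})\,\xi^\b(\t-i\t_0),\\
(\chi_1'(g)\xi)^\g(\t)&=\sum_{(\nu\b)\to\g}c_{\nu\b}\,g^+_\nu(\t-i\t_{(\nu\b)})\,\xi^\b(\t+i\t_0).
\end{align*}
They are bounded operators times $\Delta$ and $\Delta^{-1}$, respectively. They and their tensor products with $\1$ are taken on the corresponding domains. For real test functions, the fields of \cite{CT17} are
\begin{align*}
\fct(f)&=z^\dagger(f^+)+z(f^+)+\textstyle\bigoplus_n nP_n(\chi_1(f)\otimes\1)P_n,\\
\fct'(g)&=z'^\dagger(g^+)+z'(g^+)+\textstyle\bigoplus_n nP_n(\1\otimes\chi_1'(g))P_n,
\end{align*}
each defined on its natural domain in $\D$.

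\begin{lemma}\label{lm:symmetric}
The operators $\chi_1(f)$ and $\chi_1'(g)$ are symmetric.
\end{lemma}

\begin{proof}
For $\xi,\eta\in H^2(-\t_0,0)$, Cauchy's theorem and \eqref{eq:reflection} give
\[
\int d\t\,\overline{\eta(\t)}\,F_\up(\t+i\b\t_0)\xi(\t-i\t_0)
=\int d\t\,\overline{F_\bup(\t+i\pi-i(\b+1)\t_0)\eta(\t-i\t_0)}\,\xi(\t).
\]
So the terms of $\chi_1(f)$ for $(\up\b)\to\b+1$ and $(\bup,\b+1)\to\b$, which both carry the factor $c_\b$, are formally adjoint. Complex conjugation turns $\chi_1'(g)$ into the same operator with $G$ in place of $F$.
\end{proof}

\subsection{An alternative expression for the fields}

On $\K=\CC\oplus\H_1$ consider the symmetric operators
\[
K=\begin{pmatrix}0&\<f^+|\\ |f^+\>&\chi_1(f)\end{pmatrix},\qquad
K'=\begin{pmatrix}0&\<g^+|\\ |g^+\>&\chi_1'(g)\end{pmatrix}.
\]
We write vectors of $\K\otimes\H=\H\oplus(\H_1\otimes\H)$ as $w\oplus u$, with components $u_n\in\H_1\otimes\H_{n-1}$, and similarly for $\H\otimes\K$. Since $\H_n$ is contained in both $\H_1\otimes\H_{n-1}$ and $\H_{n-1}\otimes\H_1$, the formula
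\[
\Psi\longmapsto\Psi\oplus(\sqrt n\,\Psi_n)_{n\ge1}
\]
defines maps $Z:\D\to\K\otimes\H$ and $Z':\D\to\H\otimes\K$. All our vectors have finite particle number, so $Z$ and $Z'$ can be handled as bounded operators. Both adjoints are given by $w\oplus u\mapsto w+\sum_n\sqrt n\,P_nu_n$, and the definitions of the fields become
\begin{equation}\label{eq:matrix}
\fct(f)=Z^*(K\otimes\1)Z,\qquad \fct'(g)=Z'^*(\1\otimes K')Z'.
\end{equation}

\begin{lemma}\label{lm:exchange}
For $U=w\oplus u\in\K\otimes\H$ and $U'=w'\oplus u'\in\H\otimes\K$ of finite particle number,
\[
\<Z'^*U',Z^*U\>=\<(Z\otimes\1)U',(\1\otimes Z')U\>+\sum_n\<u_n',D_n(\rho_n)u_n\>.
\]
\end{lemma}

\begin{proof}
On either side, the terms containing $w$ or $w'$ add up to $\<w',w\>+\sum_n\sqrt n(\<w_n',u_n\>+\<u_n',w_n\>)$. It remains to check that
\[
n\<u_n',P_nu_n\>=(n-1)\<u_n',u_n\>+\<u_n',D_n(\rho_n)u_n\>.
\]
As $u_n$ is $S$-symmetric in its last $n-1$ variables, $nP_nu_n=\sum_{k=1}^nD_n(\rho_k)u_n$. For $k<n$, the unitary $D_n(\rho_k)$ permutes only the first $n-1$ variables, and so it fixes $u_n'$.
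\end{proof}

\section{The wedge-local fields}\label{wedge}

Let $\D_0$ be the space of those $\Psi\in\D$ whose components $\Psi_n$ continue analytically to $|\im\t_j|<\t_0$ ($j=1,\dots,n$), with bounded $L^2$-norms on the horizontal planes, and vanish whenever two rapidities coincide. It lies in the domains of both fields.

\begin{theorem}[{\cite[Theorem 4.2]{CT17}}]\label{th:main}
Let $f,g$ be real test functions supported in $W_{\rm L},W_{\rm R}$, respectively, whose only nonzero components are $\up,\bup$. Then
\[
\<\fct(f)\Phi,\fct'(g)\Psi\>=\<\fct'(g)\Phi,\fct(f)\Psi\>\qquad\text{for all }\Phi,\Psi\in\D_0.
\]
\end{theorem}

\begin{proof}
By polarization, it is enough to show that $\<\fct'(g)\Psi,\fct(f)\Psi\>$ is real.

\step{Step 1. Normal ordering}
Apply Lemma \ref{lm:exchange} to $U=(K\otimes\1)Z\Psi$ and $U'=(\1\otimes K')Z'\Psi$. With $\Xi:=(\1\otimes Z')Z\Psi=(Z\otimes\1)Z'\Psi$, we obtain from \eqref{eq:matrix}
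\[
\<\fct'(g)\Psi,\fct(f)\Psi\>=\<(\1\otimes\1\otimes K')\Xi,(K\otimes\1\otimes\1)\Xi\>+\sum_n\<u_n',D_n(\rho_n)u_n\>.
\]
The first term is real. Indeed, let $E_r$ be the direct sum of $1$ and the spectral projection of $\Delta$ for $[1/r,r]$. Then this term is the limit as $r\to\infty$ of $\<\Xi,(E_rKE_r\otimes\1\otimes E_rK'E_r)\Xi\>$, the expectation value of a bounded self-adjoint operator.

By \eqref{eq:T}, the second term is
\begin{equation}\label{eq:contraction}
\sum_m\int_{X^m}d\by\,\sum_{\g=1}^{N-1}\int d\t\,A_\g(\t)B_\g(\t),
\end{equation}
where $A_\g(\t)=u_{m+1}((\g,\t),\by)$ and $B_\g(\t)=T_\g(\t)\overline{u'_{m+1}(\by,(\g,\t))}$.

\step{Step 2. The shift of the contour}
Fix $\by\in X^m$ and put
\[
\psi_\b(\t)=\sqrt{m+1}\,\Psi_{m+1}((\b,\t),\by)\quad(1\le\b\le N-1),\qquad \psi_0=\psi_N=\Psi_m(\by).
\]
Moving the variable $(\b,\t)$ to the last place turns $\psi_\b$ into $T_\b\psi_\b$. We discard a null set of $\by$, so that the rapidities $\t_j$ in $\by$ are distinct and $\psi_\b,T_\b\psi_\b\in H^2(-\t_0,\t_0)$ for $1\le\b\le N-1$. For these $\b$ we also have $\psi_\b(\t_j)=0$.

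Regard the creation of $\up$ and $\bup$ as fusions $(\up0)\to1$ and $(\bup N)\to N-1$, with $c_0=c_{N-1}=1$ and $T_0=T_N=1$. Their angles are $0$, in agreement with \eqref{eq:fusions}. Every $\g\in\I$ now arises from exactly two fusions, with $\b=\g\mp1$, and both satisfy the bootstrap equation $T_\g(\z)=T_\nu(\z+i\t_{(\nu\b)})T_\b(\z-i\t_0)$. Hence
\begin{align}
A_\g(\t)&=\sum_{(\nu\b)\to\g}c_{\nu\b}\,F_\nu(\t+i\t_{(\nu\b)})\,\psi_\b(\t-i\t_0),\nonumber\\
B_\g(\t)&=T_\g(\t)\sum_{(\nu\b)\to\g}c_{\nu\b}\,G_\nu(\t+i\t_{(\nu\b)})\,(T_\b\psi_\b)^*(\t-i\t_0)\label{eq:B1}\\
&=\sum_{(\nu\b)\to\g}c_{\nu\b}\,(G_\nu T_\nu)(\t+i\t_{(\nu\b)})\,\psi_\b^*(\t-i\t_0).\label{eq:B2}
\end{align}

Put $H=F_\up G_\up T_\up$, and expand each $A_\g B_\g$ into four products. The two products that contain $|\psi_0|^2$ and $|\psi_N|^2$ are, by \eqref{eq:reflection},
\[
|\Psi_m(\by)|^2H(\t)\qquad\text{and}\qquad|\Psi_m(\by)|^2\,\overline{H(\t+i\pi)}.
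\]
We leave them as they are.

Every other product belongs to $H^1(0,\t_0)$. Near the lower edge this follows from \eqref{eq:B1} and (S5), the product being a bounded function times two $H^2$-functions. Away from that edge we use \eqref{eq:B2}. By \eqref{eq:poles} and (E4), the factor $T_\nu$ is bounded there except for simple poles among the points $\t_j+i\t_0$. Since $N\ge3$, the product contains a factor $\psi_\b$ or $\psi_\b^*$ with $1\le\b\le N-1$, whose zeros cancel these poles.

In these products we may therefore replace $\t$ by $\t+i\t_0$ under the integral. With $a=F_\up(\t+i\g\t_0)$ and $b=(G_\up T_\up)(\t+i\g\t_0)$, the rules \eqref{eq:fusions} and \eqref{eq:reflection} give
\begin{align*}
A_\g(\t+i\t_0)&=c_{\g-1}\,a\,\psi_{\g-1}(\t)+c_\g\,\bar a\,\psi_{\g+1}(\t),\\
B_\g(\t+i\t_0)&=c_{\g-1}\,b\,\overline{\psi_{\g-1}(\t)}+c_\g\,\bar b\,\overline{\psi_{\g+1}(\t)}.
\end{align*}
\emph{The two mixed products are complex conjugates of each other}, so their sum is real. The other two are $c_{\g-1}^2\,ab\,|\psi_{\g-1}|^2$ and $c_\g^2\,\overline{ab}\,|\psi_{\g+1}|^2$, and $ab=H(\t+i\g\t_0)$. Consequently $\sum_\g\int d\t\,A_\g B_\g$ has the same imaginary part as $L_m(\by)+M_m(\by)$, where
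\begin{align*}
L_m(\by)&=|\Psi_m(\by)|^2\int d\t\,\big(H(\t)-H(\t+i\pi)\big),\\
M_m(\by)&=\sum_{\b=1}^{N-2}c_\b^2\int d\t\,\Big(H(\t+i(\b+1)\t_0)\,|\psi_\b(\t)|^2-H(\t+i\b\t_0)\,|\psi_{\b+1}(\t)|^2\Big).
\end{align*}

\step{Step 3. The residues}
First, each term of $M_m$ is absolutely integrable in $(\t,\by)$. To see this, let $\d=\t_0/2$ and $1\le\b,\g\le N-1$. The zeros of $\psi_\b$ put $h=T_\up(\cdot+i\g\t_0)\psi_\b$ in $H^2(-\d,\d)$, and on the edges of this strip the factor $T_\up$ is bounded by a constant $C$ independent of $\by$. By Plancherel's theorem,
\[
\|h\|^2\le\|h(\cdot+i\d)\|^2+\|h(\cdot-i\d)\|^2\le C^2\big(\|\psi_\b(\cdot+i\d)\|^2+\|\psi_\b(\cdot-i\d)\|^2\big).
\]
The right side is integrable in $\by$, so the Cauchy--Schwarz inequality gives the claim.

Now let $\bx\in X^{m+1}$ have distinct rapidities, and indicate by a subscript the variables from which $H$ is built. The residue theorem and \eqref{eq:poles} give
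\begin{multline*}
\int d\t\,\big(H_\bx(\t)-H_\bx(\t+i\pi)\big)\\
=-\sum_{k=1}^{m+1}\Big(c_{\g_k}^2H_{\bx\setminus x_k}(\t_k+i(\g_k+1)\t_0)-c_{\g_k-1}^2H_{\bx\setminus x_k}(\t_k+i(\g_k-1)\t_0)\Big),
\end{multline*}
where the first term is absent if $\g_k=N-1$ and the second if $\g_k=1$. Multiply by the symmetric function $|\Psi_{m+1}(\bx)|^2$ and integrate. All $m+1$ values of $k$ contribute equally, and $(m+1)|\Psi_{m+1}((\b,\t),\by)|^2=|\psi_\b(\t)|^2$. Therefore
\[
\int_{X^{m+1}}L_{m+1}=-\int_{X^m}M_m.
\]
Also $L_0=0$, because $H$ has no poles when $m=0$. Thus $\sum_m\int(L_m+M_m)=0$, and \eqref{eq:contraction} is real.
\end{proof}

\section{Conclusions and outlook}

The argument assigns one task to each part of the scattering data. The value $S_{\a\a}(0)=-1$ makes $K$ and $K'$ symmetric. The bootstrap equation reduces the contraction to the S-matrix of the elementary particles, crossing symmetry pairs off the mixed terms, and positivity of the residues fixes the sign in the last step.

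Lemma \ref{lm:exchange} uses only the unitarity of the representations $D_n$, so it is also available for non-diagonal S-matrices. We have not examined the other two steps in that setting, and we prove nothing about self-adjointness or strong commutativity.

\appendix

\section{Weak commutativity on the intersection domain}\label{larger}

The following is proved for two species in \cite[Theorem 4.3]{CT17}.

\begin{theorem}\label{th:larger}
For every $N$, Theorem \ref{th:main} holds with $\dom(\fct(f))\cap\dom(\fct'(g))$ in place of $\D_0$.
\end{theorem}

\begin{proof}
Step 1 used only that $\Psi$ lies in both domains. To adapt the other steps we need two facts.

(a) \emph{For every $\l<\t_0$, all $S_{\a\b}$ are bounded on $\RR+i[0,\l]$.} Let $I_\a=\{1-\a,3-\a,\dots,\a-1\}$. Iterating (S3) in both indices gives
\[
S_{\a\b}(\z)=\prod_{k\in I_\a,\ l\in I_\b}S_{11}(\z+i(k+l)\t_0).
\]
Counted with multiplicity, the sums $k+l$ make up the sets $I_\mu$ with $\mu=|\a-\b|+1,|\a-\b|+3,\dots,\a+\b-1$ (the Clebsch--Gordan rule). So $S_{\a\b}=\prod_\mu S_{1\mu}$ if $\a+\b\le N$, and (a) follows from \eqref{eq:poles} and (E4). The case $\a+\b>N$ reduces to this one. Indeed, $S_{\a\b}=S_{\bar\a\bar\b}$ by (S2), and $\bar\a=N-\a$ because conjugation reverses the chain of Lemma \ref{lm:chain}.

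(b) \emph{For some $0<\e<\t_0/2$ and almost all $\by$, the functions $\psi_\b$ with $1\le\b\le N-1$ lie in $H^2(-2\e,2\e)$, and $\psi_\b(\t_j)=0$ if $\g_j=\b$.} Choose $\e$ so that all $S_{\a\b}$ are bounded for $|\im\z|<2\e$. The function $\Psi_n$ is of class $H^2(-\t_0,0)$ in its first variable and $H^2(0,\t_0)$ in its last. By $S$-symmetry it is of class $H^2(-2\e,2\e)$ in each variable separately. Its Fourier transform is then square integrable against $\exp(2\e\max_k|p_k|)$, hence integrable, and $\Psi_n$ is continuous. By $S$-symmetry and (S4), $\Psi_n$ vanishes when two of the points $x_j$ coincide.

Now repeat Step 2, using \eqref{eq:B1} and (a) away from the upper edge, and \eqref{eq:B2} and (b) near it. The function $b$ has its real poles at the $\t_j$ with $\g_j=\g\pm1$. In the mixed products these are cancelled by the zeros of $\psi_{\g\pm1}$, so the mixed products drop out as before. The remaining products that were shifted in Step 2 are now shifted only by $i(\t_0-\e)$. By \eqref{eq:reflection}, the imaginary part of \eqref{eq:contraction} is that of $\sum_m\int(L_m+M_m)$, where $M_m$ now stands for the value at $\eta=0$ of
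\begin{multline*}
M_m^\eta=\sum_{\b=1}^{N-2}c_\b^2\bigg(\int_{\RR-i\e}d\z\,H^\eta(\z+i(\b+1)\t_0+i\eta\b)\,(\psi_\b\psi_\b^*)(\z)\\
-\int_{\RR+i\e}d\z\,H^\eta(\z+i\b\t_0+i\eta(\b+1))\,(\psi_{\b+1}\psi_{\b+1}^*)(\z)\bigg).
\end{multline*}
Here $0\le\eta<\e/2N$ and $H^\eta(\z)=(F_\up G_\up)(\z)\prod_jS_{\up\g_j}(\z-\t_j-i\eta\g_j)$. Define $L_m^\eta$ as $L_m$ with $H^\eta$ in place of $H$. All the $S$-factors are uniformly bounded on the contours, so $\sum_m\int(L_m^\eta+M_m^\eta)$ is continuous in $\eta$ by dominated convergence.

Let $\eta>0$. In the first integral of $M_m^\eta$, the poles near $\RR$ are at $\t_j$ for $\g_j=\b$, where (b) cancels them, and at $\t_j+2i\eta$ for $\g_j=\b+2$. In the second they are at $\t_j$ for $\g_j=\b+1$, again cancelled, and at $\t_j-2i\eta$ for $\g_j=\b-1$. Hence both contours can be moved to $\RR$. Step 3 now applies with $\d=\eta$, the poles that belong to $x_k$ being displaced by $i\eta\g_k$. It gives $\sum_m\int(L_m^\eta+M_m^\eta)=0$, and we let $\eta\to0$.
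\end{proof}

This contradicts \cite[Appendix A]{CT17}, where it is argued that the statement fails for $N=4$ because a pole of $S_{13}$ reaches the contour and leaves a residue. The residue is indeed present. For $\Phi=\Psi$, however, the two terms displayed there together leave a real multiple of
\[
\int d\t\,\big(F_\up G_\up+\overline{F_\up G_\up}\big)(\t+i\pi/2)\,|\Psi^{1,3}(\t,\t)|^2 .
\]
This number is real. It therefore occurs equally in both scalar products and does not contribute to the commutator.

\section{Necessity of the boundedness condition}\label{necessity}

\begin{proposition}\label{pr:necessity}
Assume the conditions of Sec.~\ref{data} except (E4). If the conclusion of Theorem \ref{th:main} holds for all $f,g$ as in that theorem, then (E4) holds.
\end{proposition}

\begin{proof}
Let $\Psi$ be a Gaussian one-particle vector of species $\b$. For such a vector, Steps 1 and 2 involve $S$ only on the boundary of the physical strip, so they do not need (E4). Together with \eqref{eq:poles} they give $\im\int dt\,|\Psi(t)|^2\Lambda_t(F_\up G_\up)=0$, where
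\[
\Lambda_t(k)=\Big(\int_\RR-\int_{\RR+i\pi}\Big)d\z\,k(\z)S_{\up\b}(\z-t)-2\pi i\sum\res\big(k\,S_{\up\b}(\cdot-t)\big)
\]
and the sum runs over the poles in the strip. Replacing $f_\up$ by $if_\up$ and concentrating $\Psi$ at $0$, we get $\Lambda_0(F_\up G_\up)=0$.

The functions $F_\up$ form a translation invariant subspace of $H^2(0,\pi)$ which is dense in $L^2(\RR)$, by the one-particle Reeh--Schlieder property. They are therefore a core for the shift by $i\pi$, that is, they are dense in $H^2(0,\pi)$. The same holds for the $G_\up$. Since every $H^1$-function is a product of two $H^2$-functions, the continuous functional $\Lambda_0$ vanishes on $H^1(0,\pi)$.

Let $q$ be the finite Blaschke product of the strip whose zeros are the poles of $S_{\up\b}$. As $\Lambda_0(qk)=0$ for all $k\in H^1(0,\pi)$, the boundary values of $qS_{\up\b}$ annihilate $H^1(0,\pi)$. The annihilator of $H^1$ in $L^\infty$ is $H^\infty$ (see \cite[Chapter 7]{Duren70}, and map the strip conformally to the disc). So $qS_{\up\b}$ has the boundary values of a bounded analytic function, and by uniqueness it equals that function. This is (E4) for $\up$, and (S2) gives it for $\bup$.
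\end{proof}

\end{document}
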